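\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,natbib,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}{Example}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill\rule{2mm}{2mm}}
\newcommand{\KL}{D_{\rm KL}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title{The Posterior Number of Components in Nonparametric Mixture and Hidden Markov Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This work studies the posterior on the number of components of a finite mixture or hidden Markov model whose components have nonparametric priors. We prove inconsistency for three standard priors, even when the model is well specified and identifiable. With the canonical P\'olya tree and any positive Lipschitz true components, the mixture posterior uses $n^{1/2+o(1)}$ components, and no cluster holds more than $n^{5/6+o(1)}$ of the $n$ observations. With Dirichlet process mixtures as components, the number of components diverges polynomially at truths that the kernel approximates at a polynomial rate. With independent adaptive histograms, the posterior probability of the true order tends to zero. In each case, an explicit variational lower bound shows that splitting a true component raises the model evidence. Finally, we give a fixed nonparametric prior for mixtures of product densities that is consistent for the order, without a known upper bound on it.
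\end{abstract}

\noindent{\it Keywords:} Nonparametric mixtures; Hidden Markov models; Model selection; Evidence lower bound; P\'olya trees.

\section{Introduction}
Determining the number of latent groups in a population is a basic problem of model selection. The standard Bayesian solution puts a prior on the number $K$ of components of a mixture and reports its posterior. When the components belong to a correctly specified parametric family, this posterior is consistent under suitable conditions \citep{nobile,chambaz,guha}. The guarantee is fragile, however. \cite{cai} proved that an arbitrarily small error in the component family makes the posterior of $K$ escape to infinity.

A natural response is to give each component a nonparametric prior. There are two widely used settings in which $K$ then remains identifiable: mixtures of product densities \citep{allman} and hidden Markov models, or HMMs \citep{alex}. Marginal likelihoods are already used to choose the order of nonparametric HMMs \citep{chen}, but to our knowledge it has been open whether such a choice is consistent. \cite{cai}, discussing components that are themselves mixtures, note that the asymptotic behavior of the posterior of $K$ has not been characterized. They also caution that Dirichlet process components are no simple cure.

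In this paper, we show that removing the misspecification does not remove the inconsistency. The average of several draws from a nonparametric prior can be a much better prior for a true component than a single draw. The resulting gain in log-evidence is polynomial in the sample size, and it outweighs the cost of the extra components.

\subsection{Related literature}
For nonparametric components with \emph{known} $K$, posterior asymptotics were developed by \cite{vernet}, \cite{grv} and \cite{zhang}. For unknown $K$, consistent frequentist estimators were given by \cite{lehericy}, \cite{kwon} and \cite{duroy}. The Bayesian theory for unknown $K$ concerns parametric components. There, \cite{rm} gave conditions under which surplus components are emptied, and \cite{gr} treated HMMs. Dirichlet process mixtures are inconsistent for the number of components \citep{mh}, but their prior has infinitely many components, and the extra clusters hold a vanishing share of the data \citep{ascolani}. In our setting the prior gives positive mass to the true order, and the true clusters can nevertheless disappear.

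Our lower bounds use a technique from the variational analysis of parametric mixtures by \cite{ww} and \cite{wy}. They evaluate the evidence lower bound at a trial distribution that spreads one true component over several fitted ones. In their setting this splitting has a net cost of order $\log n$, whereas here it yields a gain. The size of the gain parallels the effect of rescaling a Gaussian prior \citep{szabo}.

\subsection{Our contributions}
For P\'olya tree components, we prove that $K$ diverges polynomially, in both mixtures and HMMs, whenever the truth is smoother than the prior (Theorem~\ref{thm:pt}). For mixtures we determine the exact exponent when the truth is smoother by at least one half. The main technical step is a sequentially tilted trial distribution, under which the individual components stay as diffuse as the prior while their average is very close to the truth.

We then show that neither smooth kernels nor adaptivity prevents the failure. For Dirichlet process mixture components, we relate $K$ to the number of occupied kernels, for every data set (Theorem~\ref{thm:dp}). For histograms with independent random resolutions, we show that the posterior rejects the true order (Theorem~\ref{thm:hist}). On the positive side, a histogram prior with a shared resolution is consistent for $K$ and estimates the density at an adaptive rate (Theorem~\ref{thm:cons}).

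Section~\ref{sec:back} sets up the problem and Section~\ref{sec:res} states the results. The appendices contain a discussion, examples, technical lemmas and all proofs.

\section{Background and Problem Formulation}\label{sec:back}

\subsection{Notation}
We write $[K]=\{1,\dots,K\}$, $(x)_m=x(x+1)\cdots(x+m-1)$, and $\KL$ for the Kullback--Leibler divergence. The positive constants $c,C$ may change between occurrences. They depend only on the truth, the prior and any exponents that have been fixed. An event holds \emph{with high probability} if its probability under the true law $P^*$ tends to one. Limits of posterior probabilities are in $P^*$-probability, and $n$ is taken large in the proofs.

Let $\cD_l$ be the set of the $2^l$ dyadic subintervals of $[0,1]$ of length $2^{-l}$. For $I\in\cD_l$, the function $h_I$ equals $1$ on the left half of $I$, $-1$ on the right half, and $0$ elsewhere. The letter $J$ always denotes a power of two. The simplex of histogram densities on $J$ equal bins is $\cH_J$, and $p^J$ is the average of a function $p$ over the cubes of side $1/J$.

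\subsection{Models with nonparametric components}
Given labels $Z_1,\dots,Z_n\in[K]$, the observations $X^n=(X_1,\dots,X_n)$ are independent, and $X_i\in\R^d$ has density $F_{Z_i}$, where
\[
F_k(x)=\prod_{j=1}^d f_{kj}(x_j).
\]
In the \emph{mixture model} the labels are i.i.d.\ with law $w$. In the \emph{HMM} they form a Markov chain with initial law $w$ and transition matrix $Q$. We put
\[
s=1\ \text{ for the mixture model},\qquad s=2\ \text{ for the HMM},
\]
so that the law $P_{w,Q}$ of the labels has at most $K^s$ free parameters.

The data come from the same model, with parameters $K^*,w^*,Q^*,f^*_{rj}$ and $\min_rw_r^*>0$. In the HMM, the true chain is irreducible and stationary. We write $p^*=\sum_rw^*_rF^*_r$, and $p_n^*$ for the true density of $X^n$.

\subsection{Priors and model evidence}
Except in Section~\ref{sec:cons}, the prior is as follows. First $K\sim\pi$. Then $w$ and the rows of $Q$ are independent Dirichlet$(\gamma,\dots,\gamma)$ vectors, with $\gamma>0$ fixed. Independently, the $f_{kj}$ are i.i.d.\ from a \emph{component prior} $\Lambda$.

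We write $\Pi$ for the resulting joint law of all hidden variables and the data, and $m(X^n)$ for the marginal density of the data. For an event $B$ concerning the hidden variables, define
\[
R_n=\frac{m(X^n)}{p^*_n(X^n)},\qquad R_n(B)=R_n\,\Pi(B\mid X^n).
\]
Finally, $K_n\le K$ is the number of distinct labels among $Z_1,\dots,Z_n$, and $n_{\max}$ is the size of the largest label class.

\section{Theoretical Results}\label{sec:res}

\subsection{Assumptions}
\noindent{\bf Assumption P:} $e^{-Ck\log(k+1)}\le\pi(k)\le Ce^{-ck}$ for all $k\ge1$.

\smallskip\noindent
This covers the geometric and shifted Poisson priors. Each theorem also uses some of the following conditions on the truth.

\smallskip\noindent{\bf Assumption A:}
\begin{enumerate}
\item (\emph{Smoothness}) Each $f^*_{rj}$ is a density on $[0,1]$ that is bounded away from zero and H\"older continuous with exponent $\beta\in(0,1]$.
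\item (\emph{Identifiability of the order}) We have $d\ge2$, and $f^*_{1j},\dots,f^*_{K^*j}$ are linearly independent for each $j$.
\item (\emph{Polynomial approximation by a kernel}) We have $d=1$, and a family of densities $g(\cdot\mid\vartheta)$ on $\R$ is given. For some $A\ge1$:
\begin{enumerate}
\item $\Lambda\{f:\KL(f^*_{r1}\|f)\le\varepsilon\}\ge\exp(-\varepsilon^{-A})$ for all $r$ and all small $\varepsilon$;
\item $\sup_x|\int_{-\infty}^x(p^*-p)|\ge ct^{-A}$ for every $t\ge1$ and every mixture $p$ of at most $t$ kernels $g(\cdot\mid\vartheta)$.
\end{enumerate}
\end{enumerate}
Under A2, $K^*$ is the smallest order that represents $p^*$, and for $d\ge3$ the components are identifiable too \citep{allman}. Assumption A3(a) is the usual prior mass condition for a polynomial contraction rate. Assumption A3(b) says that the truth is nonparametric relative to the kernel; see Example~\ref{ex:dp}.

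\subsection{Large sample behavior under P\'olya trees}
The P\'olya tree with parameters $(a_l)_{l\ge0}$ is the law of
\begin{equation}\label{eq:pt}
f=\prod_{l\ge0}\Big(1+\sum_{I\in\cD_l}\xi_Ih_I\Big),
\end{equation}
where the $\xi_I$ are independent and $(1+\xi_I)/2\sim{\rm Beta}(a_l,a_l)$ for $I\in\cD_l$. We assume that
\begin{equation}\label{eq:al}
0<a_0\le a_1\le\cdots,\qquad\sum_la_l^{-1}<\infty,\qquad l^{-1}\log_2a_l\to2\alpha\in[0,\infty).
\end{equation}
The summability makes $f$ a density almost surely \citep{kraft}, and $\alpha$ measures its regularity. The canonical choice $a_l=c(l+1)^2$ \citep{lavine} has $\alpha=0$.

\begin{theorem}[Growth of the number of components]\label{thm:pt}
Let $\Lambda$ be a P\'olya tree satisfying \eqref{eq:al}, let $d\ge1$, and suppose Assumptions P and A1 hold with $\beta>\alpha$. Define
\[
b=\min\Big\{\beta,\ \alpha+\frac1{2s}\Big\},\qquad\tau=\frac1{2b+1},\qquad\kappa=\frac{2(b-\alpha)}{2b+1}>0.
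\]
Then, in both models and for every $\delta>0$,
\[
\Pi\Big(n^{\kappa-\delta}\le K_n\le K\le n^{\tau+\delta},\ \ n_{\max}\le n^{1-\frac{\kappa}{2\alpha+3}+\delta}\ \Big|\ X^n\Big)\to1.
\]
In the mixture model with $\beta\ge\alpha+1/2$, the exponents match: $\kappa=\tau=1/(2\alpha+2)$.
\end{theorem}

The exponent has a simple explanation. Averaging $M$ draws from $\Lambda$ divides the prior variance by $M$. For a smooth truth, this lowers the loss in log-evidence from about $n^{1/(2\alpha+1)}$ to about $(n/M)^{1/(2\alpha+1)}$, at a price of about $M^s$. For $s=1$ the two terms balance at $M=n^{1/(2\alpha+2)}$.

The bound on $n_{\max}$ shows that discarding small clusters cannot recover the true ones. Every cluster holds a vanishing fraction of the sample, whatever the value of $\gamma$.

\subsection{Dirichlet process mixtures and adaptive histograms}
Next let $d=1$, and let $\Lambda$ be the law of $\int g(\cdot\mid\vartheta)\,dG(\vartheta)$, where $G$ is a Dirichlet process with total mass $\omega>0$ and base distribution $G_0$. Equivalently, each label class is partitioned by a Chinese restaurant process with parameter $\omega$, and each block draws its own $\vartheta$ from $G_0$. Let $\cC$ be the resulting partition of $[n]$, and $T$ its number of blocks.

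\begin{theorem}[Mixtures as components]\label{thm:dp}
Under Assumption P, there is a constant $C$ such that, for every data set with $n\ge2$ and $0<m(X^n)<\infty$, the following holds with posterior probability at least $1-C/n$:
\[
\frac{T}{C\log n}\le K\le CT\log n\quad\text{(mixture model)},\qquad
K\ge\Big(\frac{T}{C\log n}\Big)^{1/2}\quad\text{(HMM)}.
\]
If Assumption A3 also holds, then $\Pi(K\ge n^{c}\mid X^n)\to1$ for some $c>0$, in both models.
\end{theorem}

In the univariate mixture model the order is not identifiable, and the theorem shows that $K$ counts kernels, up to logarithmic factors. In the HMM, divergence occurs even when the order is identifiable. The next result concerns a prior that lets each density choose its own resolution.

\begin{theorem}[Inconsistency under an adaptive prior]\label{thm:hist}
Consider the mixture model. Let $\Lambda$ draw $J\in\{1,2,4,\dots\}$ with probability proportional to $e^{-J}$, and then draw $f$ uniformly from $\cH_J$. Suppose Assumptions P, A1 and A2 hold, and that the $f^*_{rj}$ are continuously differentiable and not all constant. Then, with high probability,
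\[
\Pi(K\le K^*\mid X^n)\le\exp\{-cn^{1/3}(\log n)^{2/3}\}.
\]
\end{theorem}

\subsection{A consistent prior}\label{sec:cons}
In Theorem~\ref{thm:hist}, a light component of high resolution supplies the fine details of a heavy one. The following prior for the mixture model rules this out. Draw $(K,J)$ with probability proportional to
\begin{equation}\label{eq:shared}
e^{-J}\,\mathbf 1\{J\ge64\,d\,2^K\}.
\end{equation}
Then draw $w\sim{\rm Dirichlet}(J,\dots,J)$ and, independently, all $f_{kj}$ uniformly from $\cH_J$.

This prior does not depend on $n$ or $\beta$, and it charges every $K$. Given $J$, the order is uniform on its range. Given $(K,J)$, the joint probability table of the label and the bin of any one coordinate is uniform on its simplex, as in the Dirichlet priors of \cite{hgc}.

\begin{theorem}[Model selection consistency]\label{thm:cons}
Under this prior and Assumptions A1 and A2, we have $\Pi(K=K^*\mid X^n)\to1$. Moreover, the density $p=\sum_kw_kF_k$ satisfies
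\[
\Pi\big(\|p-p^*\|_1\le Cn^{-\beta/(2\beta+1)}(\log n)^2\mid X^n\big)\to1.
\]
\end{theorem}

\appendix

\section{Discussion}
Correct specification and identifiability do not make the posterior of $K$ consistent when the components are infinite dimensional. The prior must also prevent surplus components from improving the prior of a single one.

Several refinements are not covered here. The two exponents in Theorem~\ref{thm:pt} do not match for HMMs, or when $\beta<\alpha+1/2$, and the case $\beta\le\alpha$ is not treated. Theorem~\ref{thm:dp} does not cover products of Dirichlet process mixtures. Theorem~\ref{thm:cons} concerns mixtures only, and we do not know whether its Dirichlet parameter $J$ can be replaced by a constant.

\section{Applications of theory to concrete examples}

\begin{example}[Canonical P\'olya tree]
Let $a_l=c(l+1)^2$ and $\beta\ge1/2$. In the mixture model, Theorem~\ref{thm:pt} gives $K=n^{1/2+o(1)}$ and $n_{\max}\le n^{5/6+o(1)}$. This holds, for instance, for uniform data on $[0,1]^3$, where $K^*=1$. In the HMM, at least $n^{1/3-o(1)}$ states are occupied.
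\end{example}

\begin{example}[Location-scale normal kernel]\label{ex:dp}
Let $g$ be the normal density, and let $G_0$ make the mean normal and the variance independently inverse gamma. With $\varphi$ the standard normal density, take $f^*_{11}=\varphi\,(1+u/2)$, where $u(x)=x^4(1+x^4)^{-1}\sin(1/x)$. Take any other true components to be normal. These densities are locally H\"older with Gaussian tails, and Proposition~2 of \cite{canale} gives A3(a).

For A3(b), write $p^*=p_0+w_1^*\varphi u/2$, where $p_0$ is a mixture of $K^*$ normals. A nonzero linear combination of $k$ normal densities with distinct variances has at most $2(k-1)$ zeros \citep{kmv}. Perturbing the variances shows that $p-p_0$ changes sign at most $2(t+K^*)$ times when $p$ is a mixture of $t$ normals. The function $u$ alternates in sign on the intervals $\big(\frac1{(i+1)\pi},\frac1{i\pi}\big)$. Hence $(p-p_0)u\le0$ throughout one such interval with $i\le4(t+K^*)+2$. On that interval, $|\int(p^*-p)|\ge ct^{-6}$.
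\end{example}

\section{Technical highlights}
The first lemma collects two classical bounds \citep{barron88,barron98}. Part (a) is the evidence lower bound, averaged over the data.

\begin{lemma}[Evidence bounds]\label{lem:ev}
(a) Let $\tilde m=\int p_\theta\,d\Pi_0(\theta)$ be a mixture of densities of $X^n$, let $q$ be any law of $\theta$, and put $D=\KL(q\|\Pi_0)+\int\KL(p_n^*\|p_\theta)\,dq(\theta)$. Then $P^*\{\log(\tilde m/p_n^*)\le-t\}\le(D+1)/t$ for $t>0$.

(b) For an event $E$ concerning the data, $\E^*[\mathbf 1_ER_n(B)]\le\Pi(E\cap B)$. Consequently, $\Pi(B_n\mid X^n)\to0$ whenever $E_n$ and $\{\log R_n\ge-u_n\}$ hold with high probability and $e^{u_n}\Pi(E_n\cap B_n)\to0$.
\end{lemma}

The second lemma bounds the cost of splitting each true component into $M$ pieces.

\begin{lemma}[Splitting]\label{lem:split}
(a) For $n\ge2$, $K\le2n$, all $(w,Q)$ and all $z\in[K]^n$, we have $\Pi(Z^n=z\mid K)\ge n^{-CK^s}P_{w,Q}(z)$.

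(b) Suppose Assumption P holds. Let $K^*M\le n$ and let $v$ be a probability vector on $[M]$. Suppose that for each $r\in[K^*]$ some law $q_r$ of $(f_{kj})_{k\le M,j\le d}$ satisfies
\begin{equation}\label{eq:trial}
\KL(q_r\|\Lambda^{\otimes Md})+n\,\E_{q_r}\KL\Big(F_r^*\,\Big\|\sum_{k\le M}v_kF_k\Big)\le D_n.
\end{equation}
Then, for any $t_n\to\infty$, we have $\log R_n\ge-CM^s\log n-t_n(D_n+1)$ with high probability.
\end{lemma}

The main step toward Theorem~\ref{thm:pt} is the following construction.

\begin{lemma}[Averaging P\'olya trees]\label{lem:avg}
Under the conditions of Theorem~\ref{thm:pt}, inequality \eqref{eq:trial} can be met with $M=\lceil n^\kappa\rceil$, $v_k=1/M$ and $D_n=n^{\tau+o(1)}$.
\end{lemma}

The proofs of Lemma~\ref{lem:avg} and Theorem~\ref{thm:pt} use two published inequalities.
\begin{itemize}
\item[(BL)] If a law on a convex set has density $e^{-V}$ with $\nabla^2V\succeq S\succ0$, its covariance matrix is at most $S^{-1}$ \citep{bl}.
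\item[(LC)] An integer-valued variable $Y$ with a log-concave mass function satisfies $\max_yP(Y=y)\le C\,{\rm Var}(Y)^{-1/2}$, with $C$ universal \citep{bmm}.
\end{itemize}

For the histogram priors, let $\cP_{K,J}$ be the set of $K$-component mixtures with all $f_{kj}\in\cH_J$. Given a mixture, define $A_j:\R^K\to L^1$ by $A_jy=\sum_ky_kf_{kj}$, so that $\|A_jy\|_1\le\|y\|_1$.

Under A2, let $J_0$ be the smallest resolution at which $f^{*J_0}_{1j},\dots,f^{*J_0}_{K^*j}$ are linearly independent for every $j$. Fix step functions $\psi_{rj}$ on $J_0$ bins with $\int\psi_{rj}f^*_{r'j}=\mathbf 1\{r=r'\}$. These relations also hold for $f^{*J}_{r'j}$ when $J\ge J_0$. Below, $(p^\circ,f^\circ_{rj})$ stands for either $(p^*,f^*_{rj})$ or $(p^{*J},f^{*J}_{rj})$.

\begin{lemma}[Histogram mixtures]\label{lem:hist}
Suppose Assumptions A1 and A2 hold in the mixture model.

(a) Let $f$ be uniform on $\cH_J$. Then $P(\|f-f_0\|_1\le\varepsilon)\le(4\varepsilon)^{J-1}$ for all $f_0\in L^1$. If $f_0\in\cH_J$ and $f_0\ge\varepsilon$, then $P(\|f-f_0\|_\infty\le\varepsilon)\ge5^{-J}\varepsilon^{J-1}$.

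(b) There is $C_0$ such that, if $K,J\le n$ and $n\varepsilon^2\ge C_0KJ\log n$, then with probability at least $1-1/n$,
\[
\prod_{i\le n}\frac{p(X_i)}{p^\circ(X_i)}\le e^{-n\varepsilon^2/8}\quad\text{for all }p\in\cP_{K,J}\text{ with }\|p-p^\circ\|_1\ge\varepsilon.
\]

(c) Let $p$ be a $K$-component mixture with $\|p-p^\circ\|_1\le\varepsilon$, where $J\ge J_0$ if $p^\circ=p^{*J}$. For each $j$ there are $y_1,\dots,y_{K^*}\in\R^K$ with
\begin{equation}\label{eq:span}
\|y_r\|_1\le C,\qquad\|A_jy_r-f^\circ_{rj}\|_1\le C\varepsilon.
\end{equation}
If $\varepsilon$ is below a positive constant, then $K\ge K^*$. If in addition $K=K^*$, each $f_{kj}$ is within $L^1$ distance $C\varepsilon$ of a linear combination of $f^\circ_{1j},\dots,f^\circ_{K^*j}$ with coefficients in $[-C,C]$.
\end{lemma}

\section{Proofs of Main Results}

\subsection{Proof of Lemma~\ref{lem:ev}}
\begin{proof}
Jensen's inequality gives $\log\tilde m\ge\int\log p_\theta\,dq-\KL(q\|\Pi_0)$. Hence $W=\log(\tilde m/p_n^*)$ satisfies $\E^*W\ge-D$. Also $\E^*W_+\le\E^*e^W\le1$, so $\E^*W_-\le D+1$, and (a) follows from Markov's inequality.

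For (b), we have $\E^*[\mathbf 1_ER_n(B)]\le\int_Em(x)\Pi(B\mid x)\,dx=\Pi(E\cap B)$. On $\{\log R_n\ge-u_n\}$ we have $\Pi(B_n\mid X^n)\le e^{u_n}R_n(B_n)$, which gives the last claim.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:split}}
\begin{proof}
Consider the vectors $(1-1/n)w+u/n$, where $u$ ranges over probability vectors with all entries at least $1/(2K)$. They form a set of volume $(2n)^{1-K}/(K-1)!$, on which the Dirichlet density is at least $\Gamma(K\gamma)\Gamma(\gamma)^{-K}(2Kn)^{-K\gamma}$. This set therefore has prior mass at least $n^{-CK}$. The same holds for each row of $Q$. On these sets, the probability of $z$ is at least $(1-1/n)^nP_{w,Q}(z)\ge P_{w,Q}(z)/4$. This proves (a).

For (b), take $K=K^*M$ and identify $[K]$ with $[K^*]\times[M]$. Apply (a) to the labels whose first entries follow the true label law and whose second entries are i.i.d.\ from $v$. Together with Assumption P, this gives $m\ge n^{-CM^s}\tilde m$. Here $\tilde m$ is the marginal density under the true label law, when the $K^*$ components are independent copies of $\sum_kv_kF_k$ under $\Lambda^{\otimes Md}$.

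Now apply Lemma~\ref{lem:ev}(a) with $q=\bigotimes_rq_r$. The divergence between two laws of $X^n$ is at most that between the laws of $(Z^n,X^n)$. When the label laws agree, the latter is at most $n$ times the sum of the divergences of the components. Thus $D\le K^*D_n$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:avg}}
We first construct the trial distribution, then bound the cost of its tilt, and finally bound the two terms of \eqref{eq:trial}.

\medskip
\begin{proof}
Drop the index $r$ and choose $L$ with $2^L\le n^\tau<2^{L+1}$. We will use
\begin{equation}\label{eq:exp}
1-\kappa=(2\alpha+1)\tau,\qquad1-2b\tau=\tau,\qquad\kappa+(1+2\alpha-2b)\tau=\tau.
\end{equation}
By A1, $f_j^*$ has the form \eqref{eq:pt} with coefficients $|\xi^*_{jI}|\le\min\{C2^{-\beta l},1-2\eta\}$ for $I\in\cD_l$, where $\eta\in(0,1/2)$ is a constant. Put $\mu_{jI}=\xi^*_{jI}$ if $l<L$, and $\mu_{jI}=0$ otherwise. Since $\beta>\alpha$, we have $\mu_{jI}^2\le C/a_l$.

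\smallskip\noindent{\bf Step 1: Construction.}
Write the coefficients of $f_{kj}$ as $\xi_{kjI}=\mu_{jI}+\zeta_{kjI}$. Let $\nu_l$ be the law on $[-\eta,\eta]$ with density proportional to $(1-\zeta^2)^{\max(a_l-1,1)}$. Its negative log-density has second derivative at least $a_l$. Let $\nu$ be the law of all the $\xi_{kjI}$ when the $\zeta_{kjI}$ are independent with laws $\nu_l$.

We generate the coefficients in stages $(l,j)$, taken in lexicographic order. Stage $(l,j)$ produces the vectors $\zeta_I=(\zeta_{kjI})_{k\le M}$ for $I\in\cD_l$. Let $F_k^-$ and $F_k^+$ be the partial products defining $F_k$ before and after this stage. Let $H^\pm$ be the same products with every $\zeta$ set to zero. They are products of local averages of the $f_j^*$, so $c\le H^\pm\le C$. Define
\[
B_I:\R^M\to L^2([0,1]^d),\qquad(B_I\zeta)(x)=\frac{\mathbf 1_I(x_j)}M\sum_k\zeta_kF_k^-(x).
\]
Under $q$, given the earlier stages, the vectors $\zeta_I$ are independent with laws
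\[
q_I(d\zeta)=\mathcal Z_I^{-1}e^{-n\|B_I\zeta\|_2^2}\,\nu_l^{\otimes M}(d\zeta)\quad(l<L),\qquad q_I=\nu_l^{\otimes M}\quad(l\ge L).
\]
Each $q_I$ is invariant under $\zeta\mapsto-\zeta$. By this symmetry and (BL),
\begin{equation}\label{eq:mom}
\E_q(\zeta_{kjI}\mid\text{past})=0,\qquad\E_q(\zeta_{kjI}^2\mid\text{past})\le1/a_l.
\end{equation}

Put $U_k^\pm=F_k^\pm/H^\pm$. For $x_j\in I$ we have $U_k^+=U_k^-(1+y)$, where $y=\zeta_{kjI}h_I/(1+\mu_{jI}h_I)$ and $|y|\le1/2$. So $U_k(x)$ is a positive martingale over the stages, started at $1$. By \eqref{eq:mom}, the conditional means of $(1+y)^2$ and $(1+y)^{-1}$ are at most $1+C/a_l$. Since $\sum_l1/a_l<\infty$,
\begin{equation}\label{eq:U}
\E_qU_k(x)^2\le C,\qquad\E_qU_k(x)^{-1}\le C
\end{equation}
at every stage, and also in the limit by Fatou's lemma.

\smallskip\noindent{\bf Step 2: The cost of the tilt.}
For $l<L$, the definition of $q_I$ gives $\KL(q_I\|\nu_l^{\otimes M})+n\E_{q_I}\|B_I\zeta\|_2^2=-\log\mathcal Z_I$. By the chain rule, with sums over $l<L$, $j\le d$ and $I\in\cD_l$,
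\begin{equation}\label{eq:chain}
\KL(q\|\nu)+n\sum\E_q\|B_I\zeta_I\|_2^2=\sum\E_q(-\log\mathcal Z_I)=:\Gamma_n.
\end{equation}
Let $\mathcal Z_I(t)$ be the normalizing constant with $t$ in place of $n$. The corresponding law is centered, so (BL) gives
\[
-\frac{d}{dt}\log\mathcal Z_I(t)\le{\rm tr}\big\{B_I^*B_I(a_l\,{\rm Id}+2tB_I^*B_I)^{-1}\big\}.
\]
Integrating over $[0,n]$ and applying Hadamard's inequality, we obtain
\begin{equation}\label{eq:had}
-\log\mathcal Z_I\le\frac12\log\det\Big({\rm Id}+\frac{2n}{a_l}B_IB_I^*\Big)\le\frac12\sum_e\log\Big(1+\frac{2n}{a_lM^2}\sum_k\langle F_k^-,e\rangle^2\Big).
\end{equation}
Here $e$ runs over an orthonormal basis of a finite-dimensional space containing the range of $B_I$. We take the functions
\[
e(x)=2^{l/2}\mathbf 1_I(x_j)\prod_{i\ne j}e_i(x_i),
\]
where each $e_i$ is either the constant $1$ or a Haar function $2^{m_i/2}h_{I_i}$ with $I_i\in\cD_{m_i}$ and $m_i\le l$. Put $m_i=0$ when $e_i$ is constant, and $m_j=l$.

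Let $f^{(m)}_{ki}(I')$ be the value on $I'\in\cD_m$ of the product of the first $m$ factors of $f_{ki}$. The quantity $\langle F_k^-,e\rangle^2$ factorizes over the coordinates:
\begin{itemize}
\item coordinate $j$ contributes $2^{-l}f^{(l)}_{kj}(I)^2$;
\item a constant $e_i$ contributes $1$;
\item a Haar function contributes either $0$ or $2^{-m_i}f^{(m_i)}_{ki}(I_i)^2\xi_{kiI_i}^2$.
\end{itemize}
Each earlier stage therefore supplies at most one random factor, of the form $(1\pm\xi)^2$ or $\xi^2$. At level $m$, \eqref{eq:mom} bounds their conditional means by $(1+C2^{-\beta m})^2+1/a_m$ and by $C/a_m$, respectively. The bounds of the first type have a convergent product. Conditioning backwards through the stages gives
\[
a_l^{-1}\,\E_q\langle F_k^-,e\rangle^2\le C\prod_{i=1}^d(2^{m_i}a_{m_i})^{-1}\le n^{o(1)}2^{-(2\alpha+1)|m|},\qquad|m|=\sum_im_i,
\]
uniformly over $m_1,\dots,m_d\le L$.

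At most $C2^{|m|}$ triples $(j,I,e)$ share a given vector of levels. Apply Jensen's inequality to \eqref{eq:had}, and then use $\log(1+y)\le(2\alpha+1)y^{1/(2\alpha+1)}$. This yields
\[
\Gamma_n\le C\sum_{m_1,\dots,m_d\le L}2^{|m|}\log\Big(1+\frac{n^{1+o(1)}}{M2^{(2\alpha+1)|m|}}\Big)\le n^{o(1)}\Big(\frac nM\Big)^{\frac1{2\alpha+1}}\le n^{\tau+o(1)}.
\]

\smallskip\noindent{\bf Step 3: The divergence from the prior.}
We have $\KL(q\|\Lambda^{\otimes Md})=\KL(q\|\nu)+\E_q\log(d\nu/d\Lambda^{\otimes Md})$, and the last logarithm is a sum over the coefficients. The finitely many levels with $a_l<2$ contribute at most $CM$. At any other level, with $\chi(x)=-\log(1-x^2)$, one coefficient contributes
\[
-\log\Lambda(|\xi_I|\le\eta)+(a_l-1)\{\chi(\mu+\zeta)-\chi(\zeta)\}.
\]
The first term is at most $Ce^{-ca_l}$, because the prior density of $\xi_I$ is at most $C\sqrt{a_l}\,(1-\eta^2)^{a_l-1}$ outside $[-\eta,\eta]$. Conditions \eqref{eq:al} imply $a_l/l\to\infty$, so $\sum_l2^le^{-ca_l}<\infty$.

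For the second term, $\zeta$ is symmetric under $q$, the function $\chi$ is even, and $|\mu|+|\zeta|\le1-\eta$. Hence
\[
\E_q\{\chi(\mu+\zeta)-\chi(\zeta)\}=\tfrac12\E_q\{\chi(\zeta+\mu)+\chi(\zeta-\mu)-2\chi(\zeta)\}\le C\mu^2.
\]
Since $b\le\beta$ and $1+2\alpha-2b\ge0$, we conclude from \eqref{eq:chain} and \eqref{eq:exp} that
\[
\KL(q\|\Lambda^{\otimes Md})\le\Gamma_n+CM\Big(1+\sum_{l<L}2^{(1-2b)l}a_l\Big)\le n^{\tau+o(1)}.
\]

\smallskip\noindent{\bf Step 4: The fit to the truth.}
Let $\bar U=M^{-1}\sum_kU_k$. Its increment at stage $(l,j)$ is $\sum_Ih_I(x_j)B_I\zeta_I/H^+$, and the terms of this sum have disjoint supports. For $l\ge L$, the entries of $\zeta_I$ are independent, so \eqref{eq:mom} and \eqref{eq:U} give $\sum_I\E_q\|B_I\zeta_I\|_2^2\le C/(Ma_l)$. Martingale increments are orthogonal. By \eqref{eq:chain}, the limit of $\bar U$ therefore satisfies
\[
n\,\E_q\|\bar U-1\|_2^2\le C\Gamma_n+\frac{Cn}M\sum_{l\ge L}\frac1{a_l}\le C\Gamma_n+n^{1-\kappa-2\alpha\tau+o(1)}\le n^{\tau+o(1)}.
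\]

Now $\bar F=M^{-1}\sum_kF_k=H\bar U$, where the limit $H$ of the $H^\pm$ satisfies $\|H-F^*\|_\infty\le C2^{-bL}$. For every $y>0$,
\[
y-1-\log y\le C(\log n)(y-1)^2+\frac1{ny},
\]
as one sees by treating $y\ge1/2$, $n^{-2}\le y<1/2$ and $y<n^{-2}$ separately. Take $y=\bar F/F^*$. Then $\E_qy^{-1}\le C$, by \eqref{eq:U} and the convexity of $1/y$. Integrating against $F^*$ gives
\[
n\,\E_q\KL(F^*\|\bar F)\le C(\log n)\big(n\,\E_q\|\bar U-1\|_2^2+n2^{-2bL}\big)+C\le n^{\tau+o(1)}.
\]
Together with Step 3, this proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pt}}
\begin{proof}
{\bf Step 1: Lower bound on the evidence.}
The definition of $b$ ensures $s\kappa\le\tau$. Lemmas~\ref{lem:split} and~\ref{lem:avg} then show that, for every $\delta'>0$, with high probability
\begin{equation}\label{eq:low}
\log R_n\ge-n^{\tau+\delta'}.
\end{equation}
By Lemma~\ref{lem:ev}(b), an event $B_n$ has vanishing posterior probability once $\Pi(E_n\cap B_n)\le\exp(-n^{\tau+c})$ for some $E_n$ of high probability. By Assumption P, this applies to $\{K>n^{\tau+\delta}\}$.

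\smallskip\noindent{\bf Step 2: Upper bound given the labels.}
Fix $t\in(\tau,1)$. Choose $l$ such that $J=2^l\in[n^t,2n^t)$, and put $N=n/J$. For $I\in\cD_l$, let $N_I=\sum_i\mathbf 1_I(X_{i1})$ and $S_I=\sum_ih_I(X_{i1})$.

Under $P^*$ and given the true labels, these are sums of independent bounded variables. The mean of $N_I$ lies between $cN$ and $CN$. The mean of $S_I$ is at most $CNJ^{-\beta}\le C\sqrt N$ in absolute value, because $J^{2\beta+1}\ge n$. By Bernstein's inequality and a union bound, the event
\[
E_n=\big\{cN\le N_I\le CN\text{ and }|S_I|\le C\sqrt{N\log n}\text{ for all }I\in\cD_l\big\}
\]
holds with high probability, for suitable constants.

Now work under $\Pi$. Condition on $K$, on the labels, and on the interval of $\cD_l$ containing each $X_{i1}$. This leaves the law of the level-$l$ coefficients unchanged. Let $N_{kI}$ count the observations with label $k$ and $X_{i1}\in I$, and put $V_I=\sum_kN_{kI}^2$.

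The $S_I$ are conditionally independent, and $(S_I+N_I)/2$ is a sum of independent beta-binomial variables with parameters $(N_{kI},a_l,a_l)$. These have log-concave mass functions once $a_l\ge1$, and convolution preserves log-concavity. Also ${\rm Var}(S_I)\ge V_I/(2a_l+1)$, since ${\rm Var}(\xi_I)=1/(2a_l+1)$. By (LC), the conditional probability of $|S_I|\le C\sqrt{N\log n}$ is at most $C(a_lN\log n/V_I)^{1/2}$.

Call $I$ \emph{heavy} if
\[
V_I\ge\Theta^2,\qquad\Theta^2=C_1a_lN\log n=Nn^{2\alpha t+o(1)},
\]
where $C_1$ is so large that this probability is at most $1/2$. The conditional probability of $E_n$ is then zero unless all $N_I\in[cN,CN]$, and it is at most $2^{-h}$ if $h$ intervals are heavy.

\smallskip\noindent{\bf Step 3: Counting heavy intervals.}
We may take $\delta$ small and assume that all $N_I\in[cN,CN]$.

Suppose first that $K_n<n^{\kappa-\delta}$, and take $t=\tau+\delta/(4\alpha+2)$. By the Cauchy--Schwarz inequality and \eqref{eq:exp},
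\[
V_I\ge N_I^2/K_n\ge cNn^{1-t-\kappa+\delta}=cNn^{2\alpha t+\delta/2}.
\]
All $J\ge n^t$ intervals are then heavy.

Suppose next that $n_{\max}>n^{1-u+\delta}$, where $u=\kappa/(2\alpha+3)$, and take $t=\tau+u<1$. An interval that is not heavy contains fewer than $\Theta$ points of the largest class. Since $(2\alpha+1)t=1-2u$, such intervals together contain at most $J\Theta=n^{1-u+o(1)}$ of its points. So the number of heavy intervals is at least $n_{\max}/(2CN)\ge cn^{\tau+\delta}$.

In both cases Step 2 gives $\Pi(E_n\cap B_n)\le\exp(-n^{\tau+c})$, and Step 1 completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dp}}
\begin{proof}
Given $\cC$, the data are independent of $K$ under $\Pi$. For the first claim it therefore suffices to study $\Pi(K=k\mid\cC)\propto\pi(k)\rho_k$, where by Ewens' formula
\[
\rho_k=\sum_z\frac{\Pi(Z^n=z\mid K=k)}{\prod_{r\le k}(\omega)_{n_r}}.
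\]
The sum runs over the $z\in[k]^n$ that are constant on the blocks of $\cC$, and $n_r=\#\{i:z_i=r\}$.

\smallskip\noindent{\bf Step 1: Lower bound on $K$.}
Let $k\le n$. Generate labels in $[k]\times[2]$ as follows. Draw $z$ from the prior of order $k$. Then give each observation of class $r$ an independent sublabel with law $(v_r,1-v_r)$, where the $v_r$ are independent Beta$(\omega,\omega)$. This is a mixture of label laws of order $2k$. By Lemma~\ref{lem:split}(a), the prior of order $2k$ is at least $n^{-Ck^s}$ times this law.

Given $z$, a sublabelling with counts $n_{r1},n_{r2}$ has probability $\prod_r(\omega)_{n_{r1}}(\omega)_{n_{r2}}/(2\omega)_{n_r}$. Exactly $2^T$ sublabellings are constant on blocks. Since $(2\omega)_i/(\omega)_i\le n^C$ for $i\le n$,
\[
\rho_{2k}\ge n^{-Ck^s}\,2^T\sum_z\frac{\Pi(Z^n=z\mid K=k)}{\prod_r(2\omega)_{n_r}}\ge n^{-C'k^s}2^T\rho_k.
\]
Assumption P now gives
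\[
\Pi(K=k\mid\cC)\le\frac{\pi(k)\rho_k}{\pi(2k)\rho_{2k}}\le\pi(k)\,n^{C''k^s}2^{-T}.
\]
This is at most $\pi(k)/n$ when $k^s\le T/(C\log n)$ with $C$ large. Summing over such $k$ proves the lower bounds in both models.

\smallskip\noindent{\bf Step 2: Upper bound in the mixture model.}
Exchangeability gives $\Pi(Z^n=z\mid K=k)\le\prod_rn_r!/n!$. We have $(\omega)_n/n!\le n^C$ and $i!/(\omega)_i\le i/\omega$ for $i\ge1$. There are $k^T$ choices of $z$, each with at most $T$ nonempty classes. Hence $\rho_k/\rho_1\le(kn^C)^T$, and
\[
\Pi(K=k\mid\cC)\le Ce^{-ck}(kn^C)^T.
\]
Since $T\le n$, this is at most $Ce^{-ck/2}$ for $k\ge C_1T\log n$ with $C_1$ large. The sum over these $k$ is at most $C/n$.

\smallskip\noindent{\bf Step 3: Growth of $T$.}
Apply Lemma~\ref{lem:split}(b) with $M=1$, taking $q_r$ to be $\Lambda$ conditioned on $\KL(f^*_{r1}\|f)\le n^{-1/(A+1)}$. By A3(a), $\log R_n\ge-n^{A/(A+1)}\log n$ with high probability.

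Let $E_n$ be the event that the empirical distribution function is uniformly within $n^{-1/3}$ of that of $p^*$. It holds with high probability, because the frequencies of the true labels and the empirical distribution functions within the true classes converge at rate $n^{-1/2}$.

Fix $0<u<1/\{2A(A+1)\}$ and let $B_n=\{T\le n^u\}$. Under $\Pi$, given $\cC$ and the block parameters, the observations are independent, and their average density is a mixture of $T$ kernels. On $B_n$, A3(b) provides a point at which its distribution function differs from that of $p^*$ by at least $cn^{-Au}\ge2n^{-1/3}$. Hoeffding's inequality at that point gives $\Pi(E_n\cap B_n)\le2\exp(-cn^{1-2Au})$. Since $1-2Au>A/(A+1)$, Lemma~\ref{lem:ev}(b) shows that $\Pi(B_n\mid X^n)\to0$. Step 1 then gives the last claim.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:hist}}
\begin{proof}
(a) Use the first $J-1$ bin masses as coordinates. The simplex has volume $1/(J-1)!$, and an $\ell_1$ ball of radius $2\varepsilon$ has volume $(4\varepsilon)^{J-1}/(J-1)!$. This gives the upper bound.

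For the lower bound, the event contains all $f_0+\varepsilon(f'-1)$ with $f'\in\cH_J$ and $f'\le2$. Its probability is thus at least $\varepsilon^{J-1}P(f\le2)$. The heights of $f$ are distributed as $J$ standard exponentials divided by their average. If all of these lie in $[1,2]$ then $f\le2$, so $P(f\le2)\ge(e^{-1}-e^{-2})^J\ge5^{-J}$.

(b) We use the bracketing argument of \cite{ws}. Round all weights and heights of $p$ up to multiples of $n^{-3}$. This gives one of at most $n^{CKJ}$ functions $\bar p\ge p$, with $\int(\bar p-p)\le Cn^{-2}$. For either choice of $p^\circ$,
\[
\E^*\sqrt{\bar p/p^\circ}=\int\sqrt{\bar p\,p^\circ}\le\int\sqrt{p\,p^\circ}+\frac Cn\le1-\frac{\varepsilon^2}8+\frac Cn.
\]
By Markov's inequality, $\prod_i(\bar p/p^\circ)(X_i)>e^{-n\varepsilon^2/8}$ has probability at most $Ce^{-n\varepsilon^2/16}$. A union bound finishes the proof.

(c) Fix $j'\ne j$. Multiply $p-p^\circ$ by $\psi_{rj'}(x_{j'})/w_r^*$ and integrate out every coordinate except $x_j$. This gives \eqref{eq:span} with $y_{rk}=(w_k/w_r^*)\int\psi_{rj'}f_{kj'}$.

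Let $Y=(y_1,\dots,y_{K^*})$, and let $\Psi$ be the $K^*\times K$ matrix with the bounded entries $\int\psi_{rj}f_{kj}$. By \eqref{eq:span}, $\Psi Y={\rm Id}+O(\varepsilon)$. For small $\varepsilon$, the matrix $Y$ thus has rank $K^*$, so $K\ge K^*$. If $K=K^*$, then $Y^{-1}=(\Psi Y)^{-1}\Psi$ is bounded, and the last claim follows from \eqref{eq:span}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hist}}
\begin{proof}
{\bf Step 1: Lower bound on the evidence.}
Choose resolutions $J\asymp n^{1/3}$ and $J'\asymp J/\log n$, and put $v=J/J'^2\to0$. For a true component $F^*=\bigotimes_jf_j^*$, let $u_j=f_j^{*J'}$ and $\Delta_j=f_j^{*J}-u_j$. Then $\|\Delta_j\|_\infty\le C/J'$ and $\|\Delta_j/v\|_\infty\le C/\log n$. So $u_j+\Delta_j/v$ belongs to $\cH_J$ and is bounded away from zero.

In the following expansion, the terms of degree zero and one in the $\Delta_j$ agree on both sides. Hence, uniformly in $x$,
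\[
(1-v)\bigotimes_ju_j+v\bigotimes_j\Big(u_j+\frac{\Delta_j}v\Big)=\bigotimes_j(u_j+\Delta_j)+O\Big(\frac1{vJ'^2}\Big)=F^*+O\Big(\frac1J\Big).
\]
Let $q$ be $\Lambda^{\otimes2d}$ conditioned on the following event: for all $j$, the densities $f_{1j}$ and $f_{2j}$ have resolutions $J'$ and $J$, and
\[
\|f_{1j}-u_j\|_\infty\le\frac1J,\qquad\Big\|f_{2j}-u_j-\frac{\Delta_j}v\Big\|_\infty\le\frac1{vJ}\asymp\frac1{(\log n)^2}.
\]
On this event, $(1-v)F_1+vF_2=F^*+O(1/J)$, so its divergence from $F^*$ is $O(J^{-2})$. By Lemma~\ref{lem:hist}(a), the event has prior mass at least $\exp(-CJ'\log n-CJ\log\log n)$. Thus \eqref{eq:trial} holds with $M=2$ and $D_n=Cn^{1/3}\log\log n$. By Lemma~\ref{lem:split}(b), with high probability
\begin{equation}\label{eq:low3}
\log R_n\ge-n^{1/3}(\log n)^{1/2}.
\end{equation}

\smallskip\noindent{\bf Step 2: Upper bound on $R_n(K\le K^*)$.}
Now let $J$ denote the largest resolution among the $f_{kj}$. Let $J_n$ be the largest power of two below $c_1(n/\log n)^{1/3}$, with $c_1$ small. We distinguish three ranges of $J$.

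First let $J\le J_n$. A nonconstant $C^1$ function has $L^1$ distance at least $c/J_n$ from all step functions on $J_n$ equal bins, since its derivative is bounded away from zero on some interval. By \eqref{eq:span}, $\|p-p^*\|_1\ge c/J_n$ for all $p\in\cP_{K^*,J_n}$. For $c_1$ small, Lemma~\ref{lem:hist}(b) applies with $\varepsilon=c/J_n$. It bounds the contribution of this range by $e^{-cJ_n\log n}$, with high probability.

Next let $J_n<J\le\sqrt n$, and put $\varepsilon=(C_0K^*J\log n/n)^{1/2}\le n^{-1/5}$. By Lemma~\ref{lem:hist}(b), with high probability the densities with $\|p-p^*\|_1\ge\varepsilon$ contribute at most $e^{-cJ\log n}$, for all these $J$. For the other densities, Lemma~\ref{lem:hist}(c) confines each $f_{kj}$ to a fixed union of $C\varepsilon^{-K^*}$ balls in $L^1$ of radius $C\varepsilon$. One of the $f_{kj}$ has resolution $J$. By Lemma~\ref{lem:hist}(a), the prior mass of these densities is at most $C\varepsilon^{-K^*}(C\varepsilon)^{J-1}\le e^{-cJ\log n}$.

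Finally, $\{K\le K^*,J>\sqrt n\}$ has prior mass at most $Ce^{-\sqrt n}$.

By Lemma~\ref{lem:ev}(b), prior masses bound the expected contributions to $R_n$. Summing over $J$ and using Markov's inequality, we obtain $R_n(K\le K^*)\le\exp\{-cn^{1/3}(\log n)^{2/3}\}$ with high probability. Together with \eqref{eq:low3}, this proves the theorem.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cons}}
We first localize the resolution, and then compare the orders at each resolution.

\medskip
\begin{proof}
Let $\bar J\asymp n^{1/(2\beta+1)}(\log n)^2$ be a power of two. For $J\le\bar J$, put $\varepsilon_J=\sqrt{J/n}\le n^{-c}$ and
\[
r_{K,J}=\int\prod_{i\le n}\frac{p(X_i)}{p^{*J}(X_i)}\,d\Pi(p\mid K,J).
\]
We only consider pairs $(K,J)$ allowed by \eqref{eq:shared}. With $J\le\bar J$, there are $O(\log^2n)$ of them, and all have $K\le\log_2n$.

\smallskip\noindent{\bf Step 1: Lower bound at the true order.}
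Given $(K^*,J)$, let $q_J$ be the prior conditioned on $|w_k-w_k^*|\le\varepsilon_J$ and $\|f_{kj}-f^{*J}_{kj}\|_\infty\le\varepsilon_J$ for all $k,j$. The Dirichlet density near $w^*$ is at least $c^J$. By Lemma~\ref{lem:hist}(a), the conditioning event has mass at least $c^J\varepsilon_J^{dK^*(J-1)+K^*}$. On it, $\|p/p^{*J}-1\|_\infty\le C\varepsilon_J$.

Under $P^*$, the sum $\sum_i\int\log(p/p^{*J})(X_i)\,dq_J$ therefore has mean at least $-CJ$ and variance at most $CJ$. By Chebyshev's inequality, it is below $-J\sqrt{\log n}$ with probability at most $C/(J\log n)$. These probabilities sum to $o(1)$ over the powers of two. By Jensen's inequality, with high probability
\begin{equation}\label{eq:rlow}
r_{K^*,J}\ge e^{-2J\sqrt{\log n}}\,\varepsilon_J^{dK^*(J-1)+K^*}\quad\text{for all allowed }J\le\bar J.
\end{equation}

\smallskip\noindent{\bf Step 2: Localization.}
Apply Lemma~\ref{lem:ev}(a) with $q_J$ at $J\asymp n^{1/(2\beta+1)}$, for which $D\le CJ\log n$. With high probability, $\log R_n\ge-n^{1/(2\beta+1)}(\log n)^{3/2}$. Since $\Pi(J>\bar J)\le e^{-\bar J}$, Lemma~\ref{lem:ev}(b) gives $\Pi(J>\bar J\mid X^n)\to0$.

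Now apply Lemma~\ref{lem:hist}(b) to $\cP_{\lfloor\log_2n\rfloor,\bar J}$, with $p^\circ=p^*$ and $\varepsilon=Cn^{-\beta/(2\beta+1)}(\log n)^2$. This proves the stated contraction rate.

By Lemma~\ref{lem:hist}(c), contraction excludes $K<K^*$. It also excludes $J<J_0$. Indeed, for such $J$ some $f^*_{rj}$ is not a step function on $J$ bins, and \eqref{eq:span} then keeps $\|p-p^*\|_1$ away from zero.

If $(K,J)$ is allowed and $K>K^*$, then $(K^*,J)$ has the same prior mass. It remains to prove that
\begin{equation}\label{eq:goal}
\sum_{J_0\le J\le\bar J}\ \sum_{K>K^*}\frac{r_{K,J}}{r_{K^*,J}}\to0.
\end{equation}

\smallskip\noindent{\bf Step 3: Prior mass under an over-specified order.}
Fix a pair in \eqref{eq:goal} and put $\varepsilon=C_1\varepsilon_J\log n$, with $C_1$ so large that $n\varepsilon^2\ge C_0KJ\log n$. We claim that
\begin{equation}\label{eq:vol}
\Pi(\|p-p^{*J}\|_1\le\varepsilon\mid K,J)\le(CK)^{CJ}\,\varepsilon^{dK^*(J-1)+(J-1)/3-dK^2}.
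\end{equation}

Suppose $\|p-p^{*J}\|_1\le\varepsilon$, and let $\sigma_j=\min_{\|y\|_1=1}\|A_jy\|_1$. If $\sigma_1\sigma_2>0$, the Hahn--Banach theorem gives, for $j=1,2$, functions $\phi_{kj}$ bounded by $1/\sigma_j$ with $\int\phi_{kj}f_{k'j}=\mathbf 1\{k=k'\}$. Integrate $\phi_{k1}(x_1)\phi_{k'2}(x_2)$ against $p-p^{*J}$. This shows that ${\rm diag}(w)$ is entrywise within $\varepsilon/(\sigma_1\sigma_2)$ of a matrix of rank at most $K^*<K$. Hence $\sigma_1\sigma_2\min_kw_k\le K\varepsilon$, and in all cases
\begin{equation}\label{eq:tri}
\min\{\sigma_1,\sigma_2,\min_kw_k\}\le\varepsilon',\qquad\varepsilon'=(K\varepsilon)^{1/3}\le n^{-c}.
\end{equation}

Let $G_j$ be the event that \eqref{eq:span}, with $f^\circ_{rj}=f^{*J}_{rj}$, has a solution. Let $G_j'=G_j\cap\{\sigma_j\le\varepsilon'\}$. Both events depend only on $(f_{kj})_{k\le K}$. On $G_j'$, let $y_0$ attain $\sigma_j$. For $y=x_0y_0+\sum_{r\ge1}x_ry_r$, integrating $A_jy$ against $\psi_{rj}$ and using the triangle inequality give, respectively,
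\[
|x_r|\le C\|y\|_1+C\varepsilon'\|x\|_1\quad(r\ge1),\qquad|x_0|\le\|y\|_1+C\sum_{r\ge1}|x_r|.
\]
So the matrix $Y=(y_0,\dots,y_{K^*})$ satisfies $\|Yx\|_1\ge c\|x\|_1$ for all $x$.

Round the entries of $Y$ to multiples of $\varepsilon/K$. This leaves at most $(CK/\varepsilon)^{K^2}$ possible matrices. Up to constants, it preserves the last inequality, \eqref{eq:span} and the bound $\|A_jy_0\|_1\le\varepsilon'$.

Fix one rounded matrix. Its smallest singular value is at least $c/\sqrt K$. By the Cauchy--Binet formula, some $K^*+1$ of its rows have a determinant of modulus at least $(c/K)^{K^*+1}$. Condition on the densities $f_{kj}$ indexed by the other rows. In the coordinates given by the first $J-1$ bin masses, the map from the remaining densities to $(A_jy_r)_{0\le r\le K^*}$ is affine. Its Jacobian is this determinant to the power $J-1$. The image must lie in a product of $K^*$ balls in $\ell_1$ of radius $C\varepsilon$ and one of radius $C\varepsilon'$.

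Comparing volumes as in Lemma~\ref{lem:hist}(a) and summing over the rounded matrices, we obtain the first of the bounds
\begin{align*}
\Pi(G_j'\mid K,J)&\le(CK)^{CJ}\varepsilon^{K^*(J-1)+(J-1)/3-K^2},\\
\Pi(G_j\mid K,J)&\le(CK)^{CJ}\varepsilon^{K^*(J-1)-K^2}.
\end{align*}
Here we used $K^2\le J$. The second bound follows in the same way, omitting $y_0$.

Each $w_k$ is distributed as the $J$th smallest of $KJ-1$ uniform variables, so $\Pi(\min_kw_k\le\varepsilon'\mid K,J)\le K(eK\varepsilon')^J$. By Lemma~\ref{lem:hist}(c), the event in \eqref{eq:vol} implies all of $G_1,\dots,G_d$, and it also implies \eqref{eq:tri}. The weights and the $d$ families of densities are independent, and \eqref{eq:vol} follows.

\smallskip\noindent{\bf Step 4: Conclusion.}
By Lemma~\ref{lem:hist}(b), with high probability the densities with $\|p-p^{*J}\|_1\ge\varepsilon$ contribute at most $e^{-cJ\log^2n}$ to $r_{K,J}$, for all pairs. The expected contribution of the other densities is at most \eqref{eq:vol}, because $\E^*(p/p^{*J})=1$ for $p\in\cP_{K,J}$. By Markov's inequality, with high probability it is at most $(\log n)^3$ times this bound, for all pairs.

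Dividing by \eqref{eq:rlow} and using $K\le\log_2n$, we get
\[
\frac{r_{K,J}}{r_{K^*,J}}\le e^{CJ\sqrt{\log n}}\,\varepsilon_J^{(J-1)/3-dK^2-K^*}+e^{-cJ\log^2n}.
\]
By \eqref{eq:shared}, $dK^2+K^*\le3d\,2^K\le3J/64$, so the exponent of $\varepsilon_J$ is at least $J/4$. Since $\varepsilon_J\le n^{-c}$, each ratio is at most $n^{-c'}$. There are $O(\log^2n)$ ratios, and \eqref{eq:goal} follows.
\end{proof}

\end{document}
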